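\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[left=3.2cm,right=3.2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RD}{{\mathbb{R}^2}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hr}{H^1_r(\RD)}
\newcommand{\ird}{\int_{\RD}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Competing logarithmic self-interaction: a short proof]{A short proof of multiplicity for the planar Schr\"odinger equation with competing logarithmic terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

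\subjclass[2020]{35J20, 35J60, 35Q55}
\keywords{logarithmic kernel; competing nonlocal terms; Cerami condition; Newton's theorem}

\begin{document}

\begin{abstract}
We consider the problem
\[
-\Delta u+(\log|\cdot|*|u|^2)u=(\log|\cdot|*|u|^q)|u|^{q-2}u\qquad\hbox{in }\RD.
\]
Azzollini, d'Avenia and Pomponio proved that, if $8/3<q<4$, it has a sequence of radial classical solutions with diverging energies. We give a short proof of their theorem, valid for every $q>8/3$. One test function, the product of $u$ with a truncated logarithm, yields the Cerami condition for the energy itself, so that the usual symmetric minimax argument applies. A refinement of the same test covers every $q>2$.
\end{abstract}

\maketitle

\section{Introduction}

Equations of Choquard and Schr\"odinger--Poisson type describe a wave function interacting with the potential generated by its own density (see the survey \cite{MVS}). In the plane this potential is logarithmic, and the model equation is
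\[
-\Delta u+u+(\log|\cdot|*|u|^2)u=0\qquad\hbox{in }\RD.
\]
Its energy is not finite on the whole of $H^1(\RD)$, which led Stubbe \cite{Stu} to work in
\[
\X:=\Big\{u\in H^1(\RD):\ \ird\log(2+|x|)\,u^2\,dx<+\infty\Big\}.
\]
Equivalently, $\X$ is the completion of $C_0^\infty(\RD)$ for the norm $(\|\nabla u\|_2^2+\ird\log(2+|x|)u^2\,dx)^{1/2}$. Its elements are said to have \emph{finite energy}. Cingolani and Weth \cite{CW} developed critical point theory in this space; further multiplicity results are in \cite{DW,CCW}.

Two nonlocal terms of opposite signs were considered in \cite{dMP}, for Riesz kernels in dimension at least three. The planar counterpart
\begin{equation}\label{eq}\tag{$\mathcal P$}
-\Delta u+(\log|\cdot|*|u|^2)u=(\log|\cdot|*|u|^q)|u|^{q-2}u\qquad\hbox{in }\RD,
\end{equation}
with $q>2$, was introduced by Azzollini, d'Avenia and Pomponio \cite{AdP}. Its energy is
\begin{multline*}
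I(u):=\ird|\nabla u|^2\,dx+\frac12\ird\ird\log|x-y|\,u^2(x)u^2(y)\,dx\,dy\\
-\frac1q\ird\ird\log|x-y|\,|u(x)|^q|u(y)|^q\,dx\,dy.
\end{multline*}
Our purpose is to prove in a simple way the following statement, which for $8/3<q<4$ is \cite[Theorem 1.1]{AdP}.

\begin{theorem}\label{main}
Let $q>8/3$. Then \eqref{eq} has a sequence $\{u_n\}\subset\X$ of nontrivial radial classical solutions such that $I(u_n)\to+\infty$.
\end{theorem}

The difficulty is to bound Cerami sequences, since neither nonlocal term has a sign. The proof in \cite{AdP}, the only one we know of, bounds only those which almost satisfy a Pohozaev type identity. It constructs such sequences by adding a scaling variable to the functional, as in \cite{J,HIT}. The divergence of the minimax levels then requires a comparison functional, with its own a priori bound, compactness and minimax theory.

We show instead that $I$ itself, on radial functions, satisfies the Cerami condition at all positive levels, so none of these constructions is needed. By Newton's theorem, the kernel acts on radial densities as $\max\{s,t\}$, where $s=\log|x|$ and $t=\log|y|$. The identity
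\[
\max\{s,t\}\,(s+t)=st+\max\{s,t\}^2
\]
shows that the right-hand side of \eqref{eq}, which has no sign when tested with $u$, becomes positive when tested with $u\log|x|$. Positivity survives if the logarithm is truncated, and then H\"older's inequality gives the bound.

To our knowledge this test is new. The other ideas are not. Newton's theorem has been applied to logarithmic energies, for instance, in \cite{CW2}. Controlling the $q$-term through the Strauss inequality, and linking with spheres of $H^1$ rather than of $\X$, are ideas of \cite{AdP}. The passage from boundedness to convergence is a shortened radial version of the arguments in \cite{CW,AdP}. The minimax scheme is that of the symmetric mountain pass and fountain theorems \cite{AR,Ba}, \cite[Chapter 3]{W}. No result on logarithmic equations is assumed below.

The paper is organized in this way. Section \ref{funct} sets up the radial functional and recalls two classical tools. Theorem \ref{main} is proved in Section \ref{proof}. Section \ref{rest}, which is not needed for that proof, extends the result to $2<q\le8/3$, and so completes the answer to the question in \cite{AdP} about the exponents $q>2$ outside $(8/3,4)$.

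Throughout, $q>2$. We write $\|\cdot\|$ and $\|\cdot\|_k$ for the norms of $H^1(\RD)$ and $L^k(\RD)$, $B_R$ for the ball $\{|x|<R\}$, and $t^\pm:=\max\{\pm t,0\}$. A subscript $r$ denotes a subspace of radial functions. The positive constant $C$ may change from line to line.

\section{Radial framework and preliminary results}\label{funct}

Set
\[
\ell(x):=\log|x|,\qquad \omega(x):=1+|\ell(x)|,\qquad \kappa(x,y):=\max\{\ell(x),\ell(y)\},
\]
and let $L^k_\omega:=L^k(\RD,\omega\,dx)$, with norm $\|\cdot\|_{\omega,k}$. Since $\omega\in L^2(B_R)$, H\"older's inequality and Rellich's theorem show that
\begin{equation}\label{local}
H^1(\RD)\to L^k(B_R,\omega\,dx)\quad\hbox{is compact, for all }R>0\hbox{ and }k\ge2.
\end{equation}
Outside $B_1$ the weights $\omega$ and $\log(2+|x|)$ are comparable. Hence we may give $\X$ the equivalent Hilbert norm $\|u\|_\X:=(\|\nabla u\|_2^2+\|u\|_{\omega,2}^2)^{1/2}$.

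\begin{lemma}\label{emb}
The space $\Hr$ is compactly embedded into $L^q_\omega$.
\end{lemma}

\begin{proof}
The Strauss inequality \cite{S} states that $|u(x)|\le C|x|^{-1/2}\|u\|$ for $u\in\Hr$ and $|x|\ge1$. So, for $R\ge1$,
\[
\int_{\RD\setminus B_R}\omega|u|^q\,dx\le C\|u\|^q\sup_{|x|\ge R}\omega(x)|x|^{-\frac{q-2}2}.
\]
The supremum tends to $0$ as $R\to+\infty$, and \eqref{local} applies on $B_R$.
\end{proof}

Since $|\kappa(x,y)|\le\omega(x)\omega(y)$, the symmetric bilinear form
\[
\B(f,g):=\ird\ird\kappa(x,y)f(x)g(y)\,dx\,dy
\]
is continuous on $L^1_\omega$. Newton's theorem \cite[Theorem 9.7]{LL} states that the mean of $\log|x-\cdot|$ over the circle $\partial B_{|y|}$ is $\kappa(x,y)$. We can integrate over circles in the definition of $I$, because $(\log|x-y|)^+\le\omega(x)\omega(y)$, and we get
\[
I(u)=\|\nabla u\|_2^2+\frac12\B(u^2,u^2)-\frac1q\B(|u|^q,|u|^q)\qquad\hbox{for }u\in\X_r.
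\]
From now on $I$ is regarded as a functional on $\X_r$. For $k\ge2$ the map $u\mapsto|u|^k$ is $C^1$ from $L^k_\omega$ to $L^1_\omega$. Thus $I$ is $C^1$ by Lemma \ref{emb}, and
\begin{equation}\label{der}
\frac12I'(u)[v]=\ird\nabla u\cdot\nabla v\,dx+\B(u^2,uv)-\B(|u|^q,|u|^{q-2}uv).
\end{equation}

\begin{proposition}\label{reg}
Every critical point $u\in\X_r$ of $I$ is a classical solution of \eqref{eq}.
\end{proposition}

\begin{proof}
For $k\in\{2,q\}$ let $w_k:=\log|\cdot|*|u|^k=\ird\kappa(\cdot,y)|u(y)|^k\,dy$. This function is radial and continuous, and $\Delta w_k=2\pi|u|^k$ in distributions. By \eqref{der}, the equation
\[
-\Delta u=F:=w_q|u|^{q-2}u-w_2u
\]
holds against radial test functions. As $u$ and $F$ are radial, averaging over rotations shows that it holds in distributions. Since $u\in L^s(\RD)$ for all $s\in[2,+\infty)$, elliptic regularity \cite{GT} gives $w_k,u\in W^{2,s}_{\rm loc}(\RD)$ for all such $s$, so that $w_k,u\in C^1(\RD)$. Then $F\in C^1(\RD)$, and $u\in C^2(\RD)$ by Schauder theory.
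\end{proof}

We split $\B(u^2,u^2)=V_+(u)-V_-(u)$ and single out the principal part $\A$ of $I$ by setting
\[
V_\pm(u):=\ird\ird\kappa^\pm(x,y)u^2(x)u^2(y)\,dx\,dy,\qquad \A(u):=\|\nabla u\|_2^2+\frac12V_+(u).
\]
From $\kappa^+(x,y)\ge\ell^+(y)$ and $\kappa^-(x,y)=\min\{\ell^-(x),\ell^-(y)\}\le\sqrt{\ell^-(x)\ell^-(y)}$ we have
\begin{equation}\label{Vpm}
V_+(u)\ge\|u\|_2^2\ird\ell^+u^2\,dx,\qquad V_-(u)\le\Big(\int_{B_1}|\ell|^{\frac12}u^2\,dx\Big)^2.
\end{equation}

\begin{lemma}\label{basic}
The following properties hold in $\X_r$.
\begin{enumerate}
\item[(i)] $\|u\|^2\le C(1+\A(u))$.
\item[(ii)] If $u_n\weakto0$ in $\Hr$, then $V_-(u_n)\to0$ and $\B(|u_n|^q,|u_n|^q)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Vpm}, $\int_{\RD\setminus B_e}u^2\,dx\le V_+(u)^{1/2}$. Poincar\'e's inequality for $\chi u$, where $\chi\in C_0^\infty(\RD)$ equals $1$ on $B_e$, gives
\[
\int_{B_e}u^2\,dx\le C\Big(\|\nabla u\|_2^2+\int_{\RD\setminus B_e}u^2\,dx\Big),
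\]
and (i) follows. Property (ii) follows from \eqref{Vpm}, \eqref{local} and Lemma \ref{emb}.
\end{proof}

Finally, we recall two classical facts. Let $J$ be a $C^1$ functional on a Hilbert space $H$. A \emph{Cerami sequence} at level $c$ is a sequence with $J(u_n)\to c$ and $(1+\|u_n\|_H)\|J'(u_n)\|_{H'}\to0$. The \emph{Cerami condition} holds at $c$ if each such sequence has a convergent subsequence.

\begin{lemma}[Deformation lemma, see Theorem 1.3 of \cite{BBF}]\label{def}
Let $J$ be even and satisfy the Cerami condition at all positive levels. If $c>0$ is not a critical value, there are $\delta>0$ and an odd continuous map $h:H\to H$ such that $h(u)=u$ when $J(u)\le0$, and $J(h(u))\le c-\delta$ when $J(u)\le c+\delta$.
\end{lemma}

\begin{lemma}[Borsuk--Ulam theorem, see \cite{W}]\label{BU}
If $O$ is a bounded, open and symmetric neighbourhood of $0$ in $\R^n$, every odd continuous map $\partial O\to\R^{n-1}$ has a zero.
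\end{lemma}

\section{Proof of Theorem \ref{main}}\label{proof}

For $\eps>0$ consider the truncated logarithm
\[
\eta_\eps:=\max\{-\eps,\min\{\ell,\eps\}\}.
\]
The next inequality is the key to the proof. In this section it is applied only to $\eta:=\eta_1$.

\begin{lemma}\label{key}
For every nonnegative $f\in L^1_\omega$,
\[
\Big(\ird|\eta_\eps|f\,dx\Big)^2\le10\,\B(f,\eta_\eps f).
\]
\end{lemma}

\begin{proof}
Let $|x|\ge|y|>0$, $a:=\eta_\eps(x)$ and $b:=\eta_\eps(y)$. If $\ell(x)>a$, then $a=\eps$ and $a+b\ge0$. If $\ell(x)<a$, then $a=-\eps$ and $a+b\le0$. Hence, in all cases,
\[
\kappa(x,y)(a+b)=\ell(x)(a+b)\ge a(a+b)\ge ab+a^+b^+.
\]
The first and last expressions are symmetric in $x,y$, so the inequality between them also holds for $|x|<|y|$. Integrating it against $f(x)f(y)$, we obtain
\[
2\B(f,\eta_\eps f)\ge\Big(\ird\eta_\eps f\,dx\Big)^2+\Big(\ird\eta_\eps^+f\,dx\Big)^2.
\]
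It remains to use $|\eta_\eps|=2\eta_\eps^+-\eta_\eps$ and $(2\alpha-\beta)^2\le5(\alpha^2+\beta^2)$.
\end{proof}

\begin{lemma}\label{bound}
Let $q>8/3$. If $\{u_n\}$ is a Cerami sequence for $I$, then $\|u_n\|$ and $V_+(u_n)$ are bounded.
\end{lemma}

\begin{proof}
We write $u=u_n$ and $K:=1+V_-(u)$; constants do not depend on $n$. By \eqref{der},
\[
C\ge I(u)-\frac1{2q}I'(u)[u]\ge\Big(1-\frac2q\Big)\Big(\A(u)-\frac12V_-(u)\Big).
\]
With Lemma \ref{basic}(i) this gives, for any $q>2$,
\begin{equation}\label{K}
\|u\|^2+V_+(u)\le CK.
\end{equation}
So it suffices to bound $K$.

As $\eta$ is radial, bounded and Lipschitz, $\eta u\in\X_r$ and $\|\eta u\|_\X\le C\|u\|_\X$. Therefore $|I'(u)[\eta u]|\le C$. By \eqref{der} and \eqref{K},
\[
\B(|u|^q,\eta|u|^q)\le\ird\nabla u\cdot\nabla(\eta u)\,dx+V_+(u)+V_-(u)+C\le CK,
\]
and Lemma \ref{key} yields $\ird|\eta||u|^q\,dx\le CK^{1/2}$. Now \eqref{Vpm} and H\"older's inequality give
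\[
V_-(u)^{\frac12}\le\int_{B_1}|\ell|^{\frac12}u^2\,dx
\le\Big(\int_{B_1}|\eta||u|^q\,dx\Big)^{\frac2q}
\Big(\int_{B_1}|\ell|^{\frac q{2(q-2)}}|\eta|^{-\frac2{q-2}}\,dx\Big)^{\frac{q-2}q}.
\]
The last integral is finite. Indeed, near the origin its integrand is a power of $|\log|x||$, while near $|x|=1$ it is comparable to $(1-|x|)^{\frac{q-4}{2(q-2)}}$, and this exponent exceeds $-1$ because $q>8/3$. Thus $K\le1+CK^{2/q}$, and $K$ is bounded.
\end{proof}

\begin{proposition}\label{cerami}
Let $q>8/3$. Then $I$ satisfies the Cerami condition at every level $c>0$.
\end{proposition}

\begin{proof}
Let $\{u_n\}$ be a Cerami sequence at level $c$. By Lemma \ref{bound}, along a subsequence $u_n\weakto u$ in $\Hr$. Since
\[
c+o(1)=I(u_n)-\frac12I'(u_n)[u_n]\le\frac12V_-(u_n)+\Big(1-\frac1q\Big)\B(|u_n|^q,|u_n|^q),
\]
Lemma \ref{basic}(ii) shows that $u\ne0$, and so $\liminf_n\|u_n\|_2>0$. By \eqref{Vpm} and Lemma \ref{bound}, $\{u_n\}$ is then bounded in $\X_r$. Hence $u\in\X_r$ and $v_n:=u_n-u\weakto0$ in $\X_r$.

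By Lemma \ref{emb} and H\"older's inequality, $|u_n|^{q-2}u_nv_n\to0$ in $L^1_\omega$. Also $uv_n\to0$ in $L^1_\omega$, as one sees from \eqref{local} by letting first $n\to+\infty$ and then $R\to+\infty$ in
\[
\|uv_n\|_{\omega,1}\le C\Big(\int_{B_R}\omega v_n^2\,dx\Big)^{\frac12}+C\Big(\int_{\RD\setminus B_R}\omega u^2\,dx\Big)^{\frac12}.
\]
Writing $u_nv_n=v_n^2+uv_n$ in \eqref{der} and using $\kappa(x,y)\ge\ell(y)$, we find
\begin{align*}
o(1)=\frac12I'(u_n)[v_n]&=\|\nabla v_n\|_2^2+\B(u_n^2,v_n^2)+o(1)\\
&\ge\|\nabla v_n\|_2^2+\|u_n\|_2^2\ird\ell v_n^2\,dx+o(1).
\end{align*}
Since $\ell\ge\omega/2$ outside $B_e$, by \eqref{local} the last integral is at least $\frac12\|v_n\|_{\omega,2}^2+o(1)$. Therefore $\|v_n\|_\X\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y_n$ be an $n$-dimensional space of radial functions in $C_0^\infty(\RD)$ vanishing on $B_e$. On $Y_n$ we have $\B(|u|^q,|u|^q)\ge\|u\|_q^{2q}$, and the other terms of $I$ are homogeneous of degrees $2$ and $4$. Since $2q>4$, there is $R_n>n$ such that $I\le0$ on the boundary of $D_n:=\{u\in Y_n:\|u\|\le R_n\}$. Define
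\begin{gather*}
\Gamma_n:=\{\gamma\in C(D_n,\X_r):\ \gamma\hbox{ is odd and }\gamma={\rm id}\hbox{ on }\partial D_n\},\\
c_n:=\inf_{\gamma\in\Gamma_n}\max_{D_n}I\circ\gamma.
\end{gather*}
Then $0\le c_n<+\infty$, because $\gamma(0)=0$ for all $\gamma\in\Gamma_n$ and ${\rm id}\in\Gamma_n$.

We claim that $c_n\to+\infty$. Fix $\rho>0$ and an orthonormal basis $\{\varphi_i\}$ of $\Hr$. For $n>\rho$ choose $\gamma_n\in\Gamma_n$ with $\max_{D_n}I\circ\gamma_n\le c_n+1$. The set $O_n:=\{v\in D_n:\|\gamma_n(v)\|<\rho\}$ does not meet $\partial D_n$. So it is a bounded, open and symmetric neighbourhood of $0$ in $Y_n$, and $\|\gamma_n\|=\rho$ on $\partial O_n$. Lemma \ref{BU} provides $z_n\in\gamma_n(\partial O_n)$ orthogonal in $\Hr$ to $\varphi_1,\dots,\varphi_{n-1}$. Thus $\|z_n\|=\rho$ and $z_n\weakto0$ in $\Hr$. By Lemma \ref{basic},
\[
c_n+1\ge I(z_n)=\A(z_n)+o(1)\ge\frac{\rho^2}C-1+o(1),
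\]
with $C$ independent of $\rho$. As $\rho$ is arbitrary, the claim follows.

Every positive $c_n$ is a critical value. Otherwise Proposition \ref{cerami} allows us to take $\delta$ and $h$ from Lemma \ref{def} at the level $c_n$. If $\gamma\in\Gamma_n$ satisfies $I\circ\gamma\le c_n+\delta$, then $h\circ\gamma\in\Gamma_n$ and $I\circ h\circ\gamma\le c_n-\delta$, which contradicts the definition of $c_n$. The critical points at these levels are nontrivial, and they are classical solutions by Proposition \ref{reg}.
\end{proof}

\section{The remaining exponents}\label{rest}

The assumption $q>8/3$ was used only in the last step of Lemma \ref{bound}, to integrate a weight near the unit circle. It can be removed by letting the height of the truncation vary.

\begin{lemma}\label{bound2}
The conclusion of Lemma \ref{bound} also holds for $2<q\le8/3$.
\end{lemma}

\begin{proof}
Again we write $u=u_n$ and $K=1+V_-(u)$, and by \eqref{K} it suffices to bound $K$. For $0<\eps\le1$ set
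\[
\mu(\eps):=\Big(\int_{\{|\ell|\ge\eps\}}|u|^q\,dx\Big)^{\frac2q},\qquad\nu(\eps):=\int_{\{|\ell|<\eps\}}u^2\,dx.
\]
Constants will depend neither on $n$ nor on $\eps$.

Let $U(t)$ be the value of $u$ on the circle $\{\ell=t\}$. Then $2\pi\int_\R|U'|^2\,dt=\|\nabla u\|_2^2\le CK$, and so $U(t)^2\le2U(t+2\eps)^2+C\eps K$. Integrating over $|t|<\eps$ and using H\"older's inequality, we get
\begin{equation}\label{nu}
\nu(\eps)\le C\int_{\{\eps<\ell<3\eps\}}u^2\,dx+C\eps^2K\le C\big(\mu(\eps)+\eps^2K\big).
\end{equation}

We have $|\eta_\eps|\le\eps$ and $|\nabla\eta_\eps|\le e$, with $\nabla\eta_\eps=0$ where $|\ell|>\eps$. Hence $\|\eta_\eps u\|_\X\le\eps\|u\|_\X+e\sqrt{\nu(\eps)}$, and $|I'(u)[\eta_\eps u]|\le C(\eps+\sqrt{\nu(\eps)})$. By Lemma \ref{key}, \eqref{der}, \eqref{K} and \eqref{nu},
\[
\eps^2\mu(\eps)^q\le10\,\B(|u|^q,\eta_\eps|u|^q)\le C\Big(\eps K+\sqrt{K\nu(\eps)}\Big)\le C\Big(\eps K+\frac{\mu(\eps)}\eps\Big).
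\]
Distinguishing which of the last two terms is larger, we deduce that
\begin{equation}\label{mu}
\mu(\eps)^2\le C\big((K/\eps)^{\frac2q}+\eps^{-1-\theta}\big),\qquad\hbox{where }\theta:=\frac6{q-1}-1\in(0,5).
\end{equation}

Since $\kappa^-(x,y)$ is the measure of the set of $s>0$ such that $\ell(x)<-s$ and $\ell(y)<-s$,
\[
V_-(u)=\int_0^{+\infty}m(s)^2\,ds,\qquad\hbox{where }m(s):=\int_{\{\ell<-s\}}u^2\,dx.
\]
By H\"older's inequality, $m(s)\le Ce^{-2s(1-2/q)}\mu(1)$ for $s\ge1$, and $m(s)\le C\mu(s)$ for $\eps\le s\le1$. For $s\le\eps$, \eqref{nu} gives $m(s)\le m(\eps)+\nu(\eps)\le C(\mu(\eps)+\eps^2K)$. Integrating over these three intervals with the help of \eqref{mu}, we obtain
\[
V_-(u)\le C\big(K^{\frac2q}+\eps^{-\theta}+\eps^5K^2\big).
\]
The choice $\eps=K^{-2/(5+\theta)}\le1$ gives $K\le1+CK^{2/q}+CK^{2\theta/(5+\theta)}$. Both exponents are smaller than $1$, so $K$ is bounded.
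\end{proof}

With Lemma \ref{bound2} in place of Lemma \ref{bound}, the proofs of Proposition \ref{cerami} and Theorem \ref{main} apply unchanged, and we reach the following result.

\begin{theorem}
For every $q>2$, problem \eqref{eq} has a sequence $\{u_n\}\subset\X$ of nontrivial radial classical solutions such that $I(u_n)\to+\infty$.
\end{theorem}

\end{document}
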